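\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\GH}{\Gamma\backslash\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\title[Long time maximal estimates and lattice counting]{Long time maximal estimates and the hyperbolic lattice counting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a cofinite Fuchsian group and let $w$ be any point of the hyperbolic plane. We prove that the error term of the hyperbolic lattice counting problem satisfies
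\[
E(X;z,w)=O\big(X^{1/2}\log X\,(\log\log X)^{1/2+\epsilon}\big)
\]
for almost every $z$. This saves a factor $(\log X)^{1/2}$ over the bound of Chatzakos and Dimakis. The saving comes from a weak type maximal estimate for waves of frequency $T$ which holds, almost without loss, on time intervals of length $\log T$. For cocompact groups we also show that any smaller power of $\log X$ would force cancellation in the spectral sum $\sum_{1\le t_j\le X}t_j^{-2}X^{it_j}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

Write $\HH$ for the hyperbolic plane, $\rho$ for its distance and $\mu$ for its area measure. Given a cofinite group $\Gamma\le \mathrm{PSL}(2,\R)$, put
\[
N(X;z,w)=\#\{\gamma\in\Gamma:\ 2\cosh\rho(z,\gamma w)\le X\},\qquad X=2\cosh R .
\]
Let $\phi_j$ be orthonormal eigenfunctions spanning the discrete spectrum of $\GH$, with eigenvalues $\lambda_j=s_j(1-s_j)=1/4+t_j^2$. Let $h_R$ be the spherical transform of the ball of radius $R$. As in \cite{CD}, the error term is $E=N-M$, where
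\begin{equation}\label{main}
\begin{split}
M(X;z,w)={}&\sum_{1/2<s_j\le1}\sqrt\pi\,\frac{\Gamma(s_j-1/2)}{\Gamma(s_j+1)}\phi_j(z)\overline{\phi_j(w)}X^{s_j}\\
&+h_R(0)\sum_{\lambda_j=1/4}\phi_j(z)\overline{\phi_j(w)} .
\end{split}
\end{equation}
Selberg proved that $E(X;z,w)=O(X^{2/3})$; see \cite[Chapter 12]{Iw}. The expected bound is $O(X^{1/2+\epsilon})$, in agreement with the mean square estimates of Chamizo \cite{Ch} and the lower bounds of Phillips and Rudnick \cite{PR}. For certain pairs of Heegner points, a logarithmic saving over Selberg's bound was obtained in \cite{CCLR}.

Chatzakos and Dimakis \cite{CD} reached the expected exponent almost everywhere. They showed that for cocompact $\Gamma$, every $w$ and almost every $z$,
\begin{equation}\label{CDbound}
E(X;z,w)=O\big(X^{1/2}(\log X)^{3/2}(\log\log X)^{1/2+\epsilon}\big),
\end{equation}
and they indicated how to treat cofinite groups. Their method has since been applied in higher rank \cite{CDK}. Voskou \cite{V} adapted it to other counting problems, where the same power $(\log X)^{3/2}$ appears.

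\subsection{The main result}

We lower the power $3/2$ in \eqref{CDbound} to $1$.

\begin{theorem}\label{thm1}
Let $\Gamma$ be a cofinite Fuchsian group, cocompact or not, and let $w\in\HH$. For almost every $z\in\GH$ we have, for all $\epsilon>0$ and all sufficiently large real $X$,
\[
E(X;z,w)=O_{\Gamma,w,z,\epsilon}\big(X^{1/2}\log X\,(\log\log X)^{1/2+\epsilon}\big).
\]
\end{theorem}

\begin{remark}
The last sum in \eqref{main} is often counted as part of the error, as in \cite{Iw}. Since $h_R(0)\sim4X^{1/2}\log X$, Theorem \ref{thm1} also holds with that convention, and then the power of $\log X$ cannot be lowered in general. Indeed, suppose that $\Gamma$ is cocompact and that some eigenfunction with eigenvalue $1/4$ does not vanish at $w$. The last term of \eqref{main} then has exact order $X^{1/2}\log X$ for almost every $z$, while $\|E(X;\cdot,w)\|_2\ll X^{1/2}$ by Parseval's identity. With the convention \eqref{main} we make no claim of optimality.
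\end{remark}

\subsection{The wave equation and comparison of the methods}

Let $P=\sqrt{-\Delta-1/4}$ on $L^2(\GH)$. Its spectrum lies in $[0,\infty)\cup i(0,1/2]$. We say that $f$ has \emph{frequency $T$} if $f=\Pi_Tf$, where $\Pi_T=\one_{[T,2T]}(P)$. After smoothing, $X^{-1/2}E(X;\cdot,w)$ is essentially a sum of about $R$ waves $e^{\pm iRP}f_T$. Here $T$ is dyadic, $f_T$ has frequency $T$, and $\|f_T\|_2\ll T^{-1/2}$. In this language, the Sobolev argument of \cite{CD} is the estimate
\begin{equation}\label{short}
\Big\|\sup_{s\in I}|e^{isP}f|\Big\|_2\ll\big(T(1+|I|)\big)^{1/2}\|f\|_2
\end{equation}
for $f$ of frequency $T\ge1$ and an interval $I$. In \eqref{CDbound}, a factor $\log X$ counts the frequencies, and a factor $(\log X)^{1/2}$ reflects the growth of \eqref{short} with $|I|$. We show that in weak $L^2$ an interval of length $\log T$ costs hardly more than one of length $1$.

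\begin{theorem}\label{thm2}
Let $T\ge1$ and $\Lambda(T)=\log\log\log(100T)$. Let $f\in L^2(\GH)$ have frequency $T$. For every bounded interval $I$ and every measurable set $\Omega\subset\GH$, of area $|\Omega|$,
\[
\int_\Omega\sup_{s\in I}|e^{isP}f|\,d\mu\ll
\Big(\Lambda(T)\,T\Big(1+\frac{|I|}{\log 2T}\Big)|\Omega|\Big)^{1/2}\|f\|_2 .
\]
The implied constant is absolute.
\end{theorem}

To prove this we attach to each $z\in\Omega$ a time $\tau(z)$ at which the wave is largest. By duality, we must count the pairs $(z,y)$ for which $\tau(y)-\tau(z)$ is within about $1/T$ of $\rho(z,y)$. A typical point with many partners in its distant future lies on a converging wave front. A typical point with many partners in its distant past lies on a diverging one. Since each point carries only one time, very few points can do both (Proposition \ref{twosided}). So $\Omega$ splits, apart from a small set, into two parts, and within each part distant times barely interact.

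\begin{remark}
Several ingredients are borrowed. The use of a maximal estimate and the Borel--Cantelli lemma in this problem is due to \cite{CD}. The link between $L^2$ estimates for waves and tangencies of circles goes back to Bourgain \cite{Bo}; see also Ortiz \cite{Or}. Lemma \ref{threecones} is a relative of the three circle lemma of Marstrand \cite{Ma} and Kolasa--Wolff \cite{KW}. The proof of Lemma \ref{fronts} uses C\'ordoba's $L^2$ argument \cite{Co}. Logarithmic gains from propagation up to time $\log T$ originate with B\'erard \cite{Be}; for Strichartz estimates see \cite{BHS}. Recent finite time maximal estimates on closed manifolds are in \cite{ALW}. To our knowledge, Theorem \ref{thm2} and Proposition \ref{twosided} are new.
\end{remark}

\subsection{Limitations of the method}

We do not determine the almost sure order of $E(X;z,w)$, which we expect to be smaller than $X^{1/2}\log X$. For the point--geodesic count, Voskou \cite{V} asks whether the power of $\log X$ can be brought below $1$. The next result shows what this would entail in our problem.

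\begin{proposition}\label{barrier}
Let $\Gamma$ be cocompact. If $E(X;z,w)=o(X^{1/2}\log X)$ for almost every pair $(z,w)$, then
\[
\sum_{1\le t_j\le X}t_j^{-2}X^{it_j}=o(\log X).
\]
\end{proposition}

Weyl's law bounds this sum by $O(\log X)$. An improvement requires cancellation among the $t_j\le X^{\alpha}$ for arbitrarily small fixed $\alpha>0$, unless different ranges cancel each other. We know of no estimate of this kind for any lattice. See \cite{BF} for bounds on such sums for the modular group.

Our geometric argument is two-dimensional, so we do not improve the higher dimensional theorem of \cite{CD}. Nor do we obtain information at prescribed points or on the diagonal.

\section{Spectral theoretic background}

\subsection{The spherical transform}

We use the following standard facts; see \cite[Chapters 1 and 7]{Iw}. The spherical function $\varphi_t$ is the regular solution of
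\begin{equation}\label{ode}
(\varphi_t'(r)\sinh r)'=-(1/4+t^2)\varphi_t(r)\sinh r,\qquad\varphi_t(0)=1 .
\end{equation}
It satisfies $|\varphi_t|\le1$ for $t\in[0,\infty)\cup i(0,1/2]$. If $k$ is bounded and compactly supported, the operator $g\mapsto\int_\HH k(\rho(\cdot,y))g(y)\,d\mu(y)$ on $L^2(\GH)$ equals $h(P)$, where
\[
h(t)=2\pi\int_0^\infty k(r)\varphi_t(r)\sinh r\,dr .
\]
If $h(t)=\int q(u)e^{itu}du$ with $q\in C_c^\infty(\R)$ even, then
\begin{equation}\label{abel}
k(r)=-\frac1{\pi\sqrt2}\int_r^\infty\frac{q'(u)\,du}{\sqrt{\cosh u-\cosh r}} .
\end{equation}

Put $c(R)=2\sqrt{2\pi\sinh R}$ and $m_\kappa=h_\kappa/(4\pi\sinh^2(\kappa/2))$. For $R\ge1$ and $0<\kappa<1$ we have
\begin{align}
h_R(t)&=c(R)t^{-3/2}\cos(tR-3\pi/4)+O(e^{R/2}t^{-5/2})&&(t\ge1),\label{h1}\\
h_R(t)&\ll e^{R/2}\min(R,1/t)&&(0\le t\le1),\label{h2}\\
h_R(t_j)&=\sqrt\pi\,\frac{\Gamma(s_j-1/2)}{\Gamma(s_j+1)}X^{s_j}+O_{s_j}(X^{1/2})&&(s_j>1/2),\label{h3}\\
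m_\kappa(t)&\ll(1+\kappa t)^{-3/2}&&(t\ge0).\label{h4}
\end{align}
See \cite[Lemma 2.4]{Ch} and \cite[Sections 2 and 4]{CD}.

\subsection{Smoothing and the pre-trace formula}

Define a real measure $\Sigma_{z,w}$ on $[1,\infty)$ by
\begin{multline*}
\int h\,d\Sigma_{z,w}=\sum_{t_j\ge1}h(t_j)\phi_j(z)\overline{\phi_j(w)}\\
+\frac1{4\pi}\sum_{\mathfrak a}\int_{|t|\ge1}h(|t|)E_{\mathfrak a}(z,\tfrac12+it)\overline{E_{\mathfrak a}(w,\tfrac12+it)}\,dt,
\end{multline*}
where $\mathfrak a$ runs over the cusps, if there are any. The local Weyl bound \cite[Proposition 7.2]{Iw} and Plancherel's theorem give
\begin{equation}\label{weyl}
|\Sigma_{z,w}|([1,T])\ll_{\Gamma,z,w}T^2,\qquad
\Big\|\int h\,d\Sigma_{\cdot,w}\Big\|_2^2=\int|h|^2d\Sigma_{w,w},
\end{equation}
the latter for bounded $h$ of compact support. The first bound is uniform in $z,w$ when $\Gamma$ is cocompact. Set
\[
S_\kappa(s)=S_\kappa(s;z,w)=\int t^{-3/2}m_\kappa(t)\cos(st-3\pi/4)\,d\Sigma_{z,w}(t).
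\]

\begin{lemma}\label{smoothing}
If $R\ge2$ and $0<\kappa\le e^{-R}$, then for both choices of sign
\[
\pm E(X;z,w)\le\pm c(R\pm\kappa)S_\kappa(R\pm\kappa)+O_{\Gamma,z,w}(Re^{R/2}).
\]
For cocompact $\Gamma$ the error is $O_\Gamma(e^{R/2})$.
\end{lemma}

\begin{proof}
Let $k^\pm$ be the convolution of the indicator of the ball of radius $R\pm\kappa$ with the normalized indicator of the ball of radius $\kappa$. Then $k^-\le\one_{[0,R]}\le k^+$. The transform of $k^\pm$ is $h^\pm=h_{R\pm\kappa}m_\kappa$, and the pre-trace formula \cite[Theorem 7.4]{Iw} applies to it.

Since $|\varphi_t|\le1$, we have $h^\pm-h_R\ll\kappa e^R\le1$ on the spectrum. By \eqref{h2} and \eqref{h3}, the spectrum outside $[1,\infty)$ therefore contributes $M(X;z,w)$, up to the stated error. On $[1,\infty)$ we insert \eqref{h1}. Its remainder contributes $O(e^{R/2})$ by \eqref{weyl}.
\end{proof}

For integers $k\ge0$ define
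\[
f_{k,\kappa}(z)=\int_{[2^k,2^{k+1})}t^{-3/2}m_\kappa(t)\,d\Sigma_{z,w}(t).
\]
This function has frequency $2^k$. By \eqref{h4} and \eqref{weyl},
\begin{equation}\label{blocks}
\|f_{k,\kappa}\|_2\ll_{\Gamma,w}\frac{2^{-k/2}}{(1+\kappa2^k)^{3/2}},\qquad
|S_\kappa(s)|\le\sum_{k\ge0}\max_\pm|e^{\pm isP}f_{k,\kappa}(z)| .
\end{equation}

\subsection{A Sobolev type estimate}

A \emph{time function} on $\Omega\subset\GH$ is a measurable map $\tau:\Omega\to\R$ with finitely many values. For $g\in L^2(\Omega)$ write $g_s=g\one_{\tau=s}$. Given a multiplier $a(s,t)$, put
\[
\cB_a(g,g')=\sum_{s,s'}\langle a(s'-s,P)g_s,g'_{s'}\rangle .
\]

\begin{lemma}\label{sobolev}
Let $I,I'$ be closed intervals of length at most $\ell$. Suppose that $\tau\in I$ where $g\ne0$ and that $\tau\in I'$ where $g'\ne0$. Suppose also that $a$ is $C^2$ in $s$, with $|\partial_s^ja(s,t)|\le AU^j$ for $j=0,1,2$, all $s\in I'-I$ and all $t$ in the spectrum. Then
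\[
|\cB_a(g,g')|\le4A(1+\ell U)\|g\|_2\|g'\|_2 .
\]
\end{lemma}

\begin{proof}
First let $\ell U\le1$, and let $x,x'$ be the left endpoints of $I,I'$. Suppressing $t$, we have
\begin{multline*}
a(s'-s)=a(x'-x)+\int_{x'}^{s'}a'(u'-x)\,du'-\int_x^sa'(x'-u)\,du\\
-\int_x^s\!\int_{x'}^{s'}a''(u'-u)\,du'\,du .
\end{multline*}
Summing over $s,s'$ under the integrals produces the functions $g\one_{\tau>u}$ and $g'\one_{\tau>u'}$. By the spectral theorem, each of the four terms contributes at most $A\|g\|_2\|g'\|_2$.

In general, cut $I$ and $I'$ into $\lceil\ell U\rceil$ equal parts. Apply the first case to each pair of parts and use Cauchy--Schwarz.
\end{proof}

If $f$ has frequency $T$, then $e^{isP}f(z)$ is continuous in $(s,z)$ by elliptic regularity. By monotone convergence, it suffices to prove maximal estimates uniformly over finite sets of times. Let $\tau(z)$ be a time in such a set at which $|e^{isP}f(z)|$ is largest. Then
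\begin{equation}\label{linear}
\int_\Omega(e^{i\tau(z)P}f)(z)\,\overline{g(z)}\,d\mu(z)=\Big\langle f,\sum_se^{-isP}\Pi_Tg_s\Big\rangle .
\end{equation}
The squared norm of the last sum is $\cB_a(g,g)$ with $a=e^{ist}\one_{[T,2T]}(t)$. Thus Lemma \ref{sobolev} recovers \eqref{short}.

\section{Incidences between points and light cones}

Fix a set $\Omega$ of positive area and a time function $\tau$, and lift both to $\HH$. For a $\Gamma$-invariant set $\cE$ of tuples of points of $\HH$, let $|\cE|$ be the measure of $\Gamma\backslash\cE$. It can be computed by restricting any one of the variables to a fundamental domain. Integrals over invariant sets are taken modulo $\Gamma$, while $\mu$ denotes area in $\HH$. In this section the constants implied by $\ll$ are absolute.

\subsection{Counting incident pairs}

\begin{lemma}\label{incidence}
Let $r,\delta>0$ and $\ell=\min(r,1)$, and let $A,B\subset\Omega$ be invariant. The set of $(z,y)\in A\times B$ with
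\[
r\le\rho(z,y)<r+\ell,\qquad|\tau(y)-\tau(z)-\rho(z,y)|\le\delta
\]
has measure $\ll\big(\ell(\delta\sinh r)^{1/2}+\delta\sinh r\big)|A|^{1/2}|B|^{1/2}$.
\end{lemma}

\begin{proof}
The annulus has area $\ll\ell\sinh r$, so we may assume $\delta<\ell/10$. Partition $\R$ into intervals of length $\ell/10$, and write $A_I=A\cap\{\tau\in I\}$. Only pairs of intervals with $I'-I\subset[r-0.3\ell,r+1.3\ell]$ contribute, and each interval lies in $O(1)$ such pairs. By Cauchy--Schwarz it suffices to treat one set $A_I\times B_{I'}$.

Fix a smooth $\psi$ with $\one_{[-1,1]}\le\psi\le\one_{[-2,2]}$. For $s\in I'-I$, the kernel $u\mapsto\psi((u-s)/\delta)(\sinh u)^{-1/2}$ is nonnegative. It is supported in $J=[r-\ell/2,r+3\ell/2]$, where $\sinh u\asymp\sinh r$. Its transform is
\[
a(s,t)=2\pi\int\psi\Big(\frac{u-s}\delta\Big)v_t(u)\,du,\qquad v_t(u)=\varphi_t(u)\sqrt{\sinh u}.
\]
The measure in question is therefore $\ll(\sinh r)^{1/2}\cB_a(\one_{A_I},\one_{B_{I'}})$. From \eqref{ode} we get $|\varphi_t'(u)|\le(1/4+t^2)\tanh(u/2)$ and
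\[
v_t''=-Qv_t,\qquad Q(u)=t^2+\frac1{4\sinh^2u}.
\]

Suppose that $|t|\le1/\ell$, which includes the imaginary spectrum. Then $v_t^{(j)}\ll\ell^{-j}(\sinh r)^{1/2}$ on $J$ for $j\le2$. By Lemma \ref{sobolev}, this range contributes $O(\delta(\sinh r)^{1/2})$ to the norm of the form $\cB_a$.

Suppose that $t>1/\ell$. The function $Qv_t^2+v_t'^2$ has derivative $Q'v_t^2\le0$, and it is $O(t)$ at $u=1/(2t)\le\ell/2$. Hence $v_t^{(j)}\ll t^{j-1/2}$ on $J$ for $j\le2$. We claim that
\[
\partial_s^ja(s,t)\ll\delta\,t^{j-1/2}(1+\delta t)^{-1},\qquad j=0,1,2 .
\]
If $\delta t\le1$, let the derivatives fall on $v_t$. If $\delta t>1$ and $j\ge1$, let them fall on $\psi$. If $\delta t>1$ and $j=0$, write $v_t=-v_t''/Q$ and integrate by parts once, using $|Q'|/Q\ll1/\ell\le1/\delta$ on $J$. This proves the claim.

Now apply Lemma \ref{sobolev} to each range $U<t\le2U$, with $U=2^k/\ell$ and $k\ge0$. Together these ranges contribute
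\[
\ll\sum_U\delta U^{-1/2}(1+\delta U)^{-1}\,\ell U\ll\ell\delta^{1/2}
\]
to the norm of $\cB_a$. The lemma follows.
\end{proof}

\begin{corollary}\label{pairs}
For $Y>0$, the set of $(y_1,y_2)\in\Omega\times\Omega$ with $|\tau(y_1)-\tau(y_2)|\le2$ and
\[
|\cosh\rho(y_1,y_2)-\cosh(\tau(y_1)-\tau(y_2))|\le Y^2
\]
has measure $\ll(Y+Y^2)|\Omega|$.
\end{corollary}

\begin{proof}
If $Y\ge1$, then $y_2$ lies in a ball of area $O(Y^2)$ about $y_1$. Let $Y<1$, so that $\rho=\rho(y_1,y_2)<3$. Pairs with $\rho\le Y$ contribute $O(Y^2|\Omega|)$.

Let $r\in[Y/2,2]$ be a power of $2$ and suppose $r\le\rho<r+\min(r,1)$. Then $|\tau(y_1)-\tau(y_2)|=\rho+O(Y^2/r)$. By Lemma \ref{incidence} these pairs contribute $O((rY+Y^2)|\Omega|)$. The sum over $r$ is $O(Y|\Omega|)$.
\end{proof}

\subsection{Forward and backward degrees}

Let $D$ be an integer with $|D|\ge2$. For $y\in\Omega$ put
\[
\tau_y(z)=\tau(y)-\sgn(D)\rho(z,y),\qquad\omega_y(z)=\nabla\tau_y(z).
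\]
The sign of $D$ will always be clear from the context. The graph of $\tau_y$ is half of the light cone with vertex $(\tau(y),y)$. The unit vector $\omega_y(z)$ points towards $y$ if $D>0$, and away from $y$ if $D<0$. The \emph{neighbours} and the \emph{degree} of $z\in\Omega$ are
\begin{gather*}
\cN_D(z;\delta)=\{y\in\Omega:\ |D|\le\rho(z,y)<|D|+1,\ |\tau_y(z)-\tau(z)|\le\delta\},\\
d_D(z)=(\delta e^{|D|})^{-1/2}\mu(\cN_D(z;\delta)).
\end{gather*}
We write $\cN_D(z)=\cN_D(z;\delta)$. Note that $y\in\cN_D(z)$ if and only if $z\in\cN_{-D}(y)$.

For the rest of this section, $H$ is sufficiently large and
\[
0<\delta\le e^{-20H}.
\]
By Lemma \ref{incidence}, the mean of $d_D$ over $\Omega$ is $O(1)$ for $|D|\le H$. Our aim is the following statement.

\begin{proposition}\label{twosided}
There is an absolute constant $b\ge1$ such that, for all integers $D,D'\in[b\log H,H]$,
\[
\big|\{z\in\Omega:\ d_D(z)\ge H^{-3}\text{ and }d_{-D'}(z)\ge H^{-3}\}\big|\le H^{-3}|\Omega| .
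\]
\end{proposition}

We record three elementary facts. For a unit vector $\omega$ at $z$, the area of a sector gives
\begin{equation}\label{sector}
\mu\{y\in\cN_D(z):|\omega_y(z)-\omega|\le\theta\}\ll\theta e^{|D|}.
\end{equation}
Next let $y_1\ne y_2$, $r_i=\rho(z,y_i)$ and $\omega_i=\omega_{y_i}(z)$, with the same sign of $D$ for both points. The law of cosines reads
\begin{equation}\label{cosine}
\cosh\rho(y_1,y_2)=\cosh(r_1-r_2)+\tfrac12|\omega_1-\omega_2|^2\sinh r_1\sinh r_2 .
\end{equation}
Finally, $(r_1,r_2)$ are coordinates for $z$ on each side of the geodesic through $y_1$ and $y_2$, and
\begin{equation}\label{bipolar}
d\mu(z)=\frac{dr_1\,dr_2}{\sin\angle(\omega_1,\omega_2)} .
\end{equation}

\subsection{Three cones}

We first show that a typical point of large degree sees most of its neighbours in a single direction. Let $3\le|D_1|,|D_2|\le H$ and $L_i=e^{|D_i|}$. Let $\cT(z;\vartheta,\theta)$ be the measure of the set of triples
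\[
(y_1,y_2,y_3)\in\cN_{D_1}(z)\times\cN_{D_1}(z)\times\cN_{D_2}(z)
\]
whose directions $\omega_i=\omega_{y_i}(z)$ satisfy
\begin{gather}
|\omega_1-\omega_2|\le\min(|\omega_1-\omega_3|,|\omega_2-\omega_3|),\label{closest}\\
\vartheta\le|\omega_1-\omega_2|<2\vartheta,\qquad\theta\le|\omega_1-\omega_3|<2\theta.\notag
\end{gather}
With a large absolute constant $C_0$, put
\[
n_{D_2}(z;\theta)=\sum_{|D-D_2|\le1}\mu(\cN_D(z;C_0\theta^2)).
\]

\begin{lemma}\label{threecones}
Let $\vartheta>0$, $\theta\ge\delta^{1/2}$ and $Y=L_1\vartheta+\delta^{1/2}$. For every invariant $G\subset\Omega$,
\[
\int_G\cT(z;\vartheta,\theta)\,d\mu(z)\ll(Y+Y^2)|\Omega|\cdot\frac\delta\vartheta\cdot\frac\delta{\theta^2}\cdot\sup_{z\in G}n_{D_2}(z;\theta).
\]
\end{lemma}

\begin{proof}
We integrate over $(y_1,y_2)$ last. For a fixed pair, let $V$ be the set of $z\in G$ with $y_1,y_2\in\cN_{D_1}(z)$ and
\[
\vartheta\le|\omega_1-\omega_2|\le\min(2\vartheta,\sqrt3).
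\]
Only such $z$ contribute, because the closest two of three unit vectors make an angle of at most $2\pi/3$.

If $z\in V$, then $|\tau(y_1)-\tau(y_2)|$ is within $2\delta$ of $|r_1-r_2|\le1$. By \eqref{cosine} and Corollary \ref{pairs}, the pairs with $V\ne\emptyset$ lie in a set of measure $\ll(Y+Y^2)|\Omega|$.

Fix such a pair. On $V$, the difference $r_1-r_2$ lies in an interval of length $4\delta$, and the density in \eqref{bipolar} is $O(1/\vartheta)$. Fix the value of $r_1-r_2$, a side of the geodesic $y_1y_2$, and an interval $J\subset[|D_1|,|D_1|+1)$ of small absolute length $c$. This gives a curve $z(r_1)$, $r_1\in J$, which we may assume contains a point $z_0\in V$. Say that $y_3$ is \emph{counted} at $z$ if $z\in V$ and $(y_1,y_2,y_3)$ is counted in $\cT(z;\vartheta,\theta)$. It remains to prove that
\begin{equation}\label{slide}
\int_J\mu\{y_3\text{ counted at }z(r_1)\}\,dr_1\ll\delta\theta^{-2}n_{D_2}(z_0;\theta).
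\end{equation}

The unit tangent of the curve is $e=(\omega_1+\omega_2)/|\omega_1+\omega_2|$. The Hessian of a distance function $r$ has eigenvalues $0$ and $\coth r$. At distance at least $1$ from $y_i$ we therefore have
\begin{equation}\label{hess}
|\nabla_e\omega_i|\le2|e-\omega_i|.
\end{equation}
Also $|e-\omega_1|=|e-\omega_2|\le|\omega_1-\omega_2|$. By Gr\"onwall's inequality, $0<|\omega_1-\omega_2|\le1.8$ within arc length $3c$ of $z_0$. There $r_1$ varies with speed $\langle\omega_1,e\rangle\ge1/3$. So the curve over $J$ is an arc of length at most $3c$.

Suppose that $y_3$ is counted at some point of this arc. At that point $|\omega_1-\omega_2|\le2\theta$, and both $|\omega_3-\omega_1|$ and $|\omega_3-\omega_2|$ lie in $[\theta/2,4\theta]$. By \eqref{hess} and Gr\"onwall's inequality, these three distances change by $O(c\theta)$ along the arc. For small $c$ it follows that, on the whole arc,
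\[
|\partial_e(\tau_{y_3}-\tau_{y_1})|=|\langle\omega_3-\omega_1,e\rangle|=\tfrac12|\omega_3-\omega_1|\,|\omega_3-\omega_2|\asymp\theta^2 .
\]
The second equality is the product formula for a difference of two cosines.

Wherever $y_3$ is counted, we have $|\tau_{y_3}-\tau_{y_1}|\le2\delta$. Hence $y_3$ is counted for a set of $r_1\in J$ of measure $O(\delta/\theta^2)$. Moreover $|\tau_{y_3}(z_0)-\tau(z_0)|\ll\theta^2+\delta\ll\theta^2$, and the distance to $y_3$ changes by less than $1$ along the arc. So $y_3$ belongs to one of the sets defining $n_{D_2}(z_0;\theta)$. Fubini's theorem now gives \eqref{slide}.
\end{proof}

\begin{lemma}\label{direction}
Let $0<\epsilon\le1/H$. There are an invariant set $Z\subset\Omega$ with $|Z|\le\epsilon|\Omega|$ and a measurable $\Gamma$-equivariant unit vector field $\omega$ with the following property. If $z\in\Omega\setminus Z$ and $d_{D_1}(z)\ge\epsilon$, then for $i=1,2$,
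\[
\mu\{y\in\cN_{D_i}(z):\ |\omega_y(z)-\omega(z)|>\epsilon^{-31}\delta^{1/2}\}\le\tfrac12\epsilon(\delta L_i)^{1/2}.
\]
\end{lemma}

Here and below, the countably many elliptic fixed points are discarded.

\begin{proof}
Let $\sigma_i$ be the image of the measure $(\delta L_i)^{-1/2}\mu|_{\cN_{D_i}(z)}$ under $y\mapsto\omega_y(z)$. Put
\[
\theta_0=\epsilon^{-30}\delta^{1/2},\qquad\vartheta_0=c\epsilon(\delta/L_1)^{1/2}.
\]
By \eqref{sector}, we can choose the absolute constant $c$ so that every ball of radius $\vartheta_0$ has $\sigma_1$-mass at most $\epsilon/10$. Let $\cT_i(z)$ be the $\sigma_1\otimes\sigma_1\otimes\sigma_i$-mass of the triples that satisfy \eqref{closest}, $|\omega_1-\omega_2|\ge\vartheta_0$ and $|\omega_1-\omega_3|\ge\theta_0$. We first show that $\cT_i$ is usually small.

Let $\theta=2^k\theta_0\le2$ with $k\ge0$, and write $q=\theta\delta^{-1/2}\ge\epsilon^{-30}$. Then $(1+e^H\theta)^2\ll q^{1/4}$, since either $\theta\le e^{-H}$ or $q\ge e^{9H}$. By Lemma \ref{incidence}, the mean of $n_{D_i}(\cdot\,;\theta)$ over $\Omega$ is $\ll\theta L_i^{1/2}(1+e^H\theta)$. Let $G$ be the set of $z\in\Omega$ with
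\[
n_{D_i}(z;\theta)\le q^{1/4}\theta L_i^{1/2}(1+e^H\theta)
\]
for all these $\theta$ and for $i=1,2$. Markov's inequality gives $|\Omega\setminus G|\ll\epsilon^7|\Omega|$.

Let $\vartheta=2^j\vartheta_0\le2\theta$ with $j\ge0$. We apply Lemma \ref{threecones} to the pair $(D_1,D_i)$. Here $Y+Y^2\ll\epsilon^{-1}L_1\vartheta(1+e^H\theta)$. After division by $\delta^{3/2}L_1L_i^{1/2}$, the range $(\vartheta,\theta)$ contributes
\[
\ll\epsilon^{-1}q^{-3/4}(1+e^H\theta)^2|\Omega|\ll\epsilon^{-1}q^{-1/2}|\Omega|
\]
to $\int_G\cT_i\,d\mu$. For each $\theta$ there are $O(H\log q)$ values of $\vartheta$. Hence
\[
\int_G\cT_i\,d\mu\ll\epsilon^{-2}|\Omega|\sum_\theta q^{-1/3}\ll\epsilon^8|\Omega| .
\]
Let $Z=\{z\in\Omega:\cT_1(z)+\cT_2(z)>\epsilon^4\}$. Then $|Z|\ll\epsilon^4|\Omega|$, so $|Z|\le\epsilon|\Omega|$ because $H$ is large.

Now let $z\notin Z$ and $m=d_{D_1}(z)\ge\epsilon$. The measure $\sigma_1^{\otimes3}$ has total mass $m^3$. Triples with two entries within $\vartheta_0$ of each other have mass at most $0.3m^3$. Any other triple of diameter at least $\theta_0$ is counted in $\cT_1(z)$ after reordering, so such triples have mass at most $6\epsilon^4\le0.2m^3$. Thus triples of diameter less than $\theta_0$ have mass at least $m^3/2$. Some ball of radius $\theta_0$ therefore has $\sigma_1$-mass at least $m/2$.

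Selecting from a finite $\theta_0$-net over a fundamental domain, we obtain a measurable equivariant $\omega(z)$ such that the ball of radius $2\theta_0$ about $\omega(z)$ has $\sigma_1$-mass at least $m/2$. The pairs $(\omega_1,\omega_2)$ in this ball with $|\omega_1-\omega_2|\ge\vartheta_0$ have mass at least $\epsilon^2/5$. Any such pair, together with any $\omega_3$ at distance more than $6\theta_0$ from $\omega(z)$, is counted in $\cT_i(z)$. These $\omega_3$ therefore have $\sigma_i$-mass at most $5\epsilon^2\le\epsilon/2$. Since $6\theta_0\le\epsilon^{-31}\delta^{1/2}$, the lemma follows.
\end{proof}

\subsection{Converging and diverging fronts}

For $\xi,\xi'\in\partial\HH$, let $|\xi-\xi'|_z$ be the distance between the unit vectors at $z$ that point to $\xi$ and $\xi'$. In the Poincar\'e disc centred at a point $y$,
\[
|\xi-\xi'|_z=\frac{1-|z|^2}{|\xi-z|\,|\xi'-z|}\,|\xi-\xi'|_y .
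\]
The ratio of the two metrics is thus at most $e^{\rho(y,z)}$. It is at most $1$ if $\xi$ and $\xi'$ both make an obtuse angle with $z$ at $y$.

We also need an area bound. For $z_0\in\HH$, $\xi,\xi'\in\partial\HH$ and $W>0$, let $\mathcal G$ be the union of the geodesics whose endpoints are within $W$ of $\xi$ and $\xi'$ respectively, in the metric $|\cdot|_{z_0}$. Then
\begin{equation}\label{strip}
\mu\{z\in\mathcal G:\rho(z,z_0)\le4\}\ll W .
\end{equation}
Indeed, in the Klein model centred at $z_0$, the set $\mathcal G$ lies within Euclidean distance $W$ of the segment $[\xi,\xi']$.

We write $A\lessapprox B$ if $A\le H^CB$ for a constant $C$. In the next lemma, the exponents $C$ in the conclusion and the required size of $H$ depend only on the exponents in the hypotheses. Given a measurable equivariant unit vector field $\omega$, let $\xi^+(z)$ and $\xi^-(z)$ be the forward and backward endpoints of the geodesic tangent to $\omega(z)$.

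\begin{lemma}\label{fronts}
Let $3\le|D|\le H$, $L=e^{|D|}$ and $\pm=\sgn D$. Let $F\subset\Omega$ be invariant with $|F|\gtrapprox|\Omega|$, and let $\eta_0\lessapprox\delta^{1/2}$. Suppose that for all $z\in F$,
\[
\mu\{y\in\cN_D(z):|\omega_y(z)-\omega(z)|\le\eta_0\}\gtrapprox(\delta L)^{1/2}.
\]
Then there are numbers $0<\eta\le W$ with $\eta\lessapprox\delta^{1/2}$ and $W\gtrapprox(\delta L)^{1/2}$, and an invariant set $F'\subset F$ with $|F'|\gtrapprox|\Omega|$, such that the following holds. For each $z\in F'$, the set $S(z)$ of $z'\in F$ with
\[
\rho(z,z')\le2,\qquad|\xi^\pm(z')-\xi^\pm(z)|_z\le\eta,\qquad|\xi^\mp(z')-\xi^\mp(z)|_z\le W
\]
has area $\gtrapprox W$.
\end{lemma}

\begin{proof}
The pairs $(z,y)$ in the hypothesis form a set of measure at least $\alpha(\delta L)^{1/2}|\Omega|$, where $\alpha=H^{-C}$ for some constant $C\ge1$. Apply Lemma \ref{direction} with $D_1=D_2=-D$ and $\epsilon=\alpha^3$, obtaining a set $Z$ and a field $\tilde\omega$. Discard the pairs with $y\in Z$. By Lemma \ref{incidence} they have measure $\ll\alpha^{3/2}(\delta L)^{1/2}|\Omega|$. Then discard the pairs with
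\[
d_{-D}(y)<\alpha^3\qquad\text{or}\qquad|\omega_z(y)-\tilde\omega(y)|>\alpha^{-93}\delta^{1/2}.
\]
They have measure at most $\alpha^3(\delta L)^{1/2}|\Omega|$. The set $\cE$ of remaining pairs satisfies $|\cE|\ge\frac12\alpha(\delta L)^{1/2}|\Omega|$.

Consider the triples $(z,z',y)$ with $(z,y),(z',y)\in\cE$. By Cauchy--Schwarz their measure is at least
\[
|\cE|^2/|\Omega|\ge\tfrac12\alpha(\delta L)^{1/2}|\cE| .
\]
By \eqref{sector}, those with $|\omega_z(y)-\omega_{z'}(y)|\le c\alpha(\delta/L)^{1/2}$ make up at most half, if $c$ is a small absolute constant. All the triples satisfy $|\omega_z(y)-\omega_{z'}(y)|\lessapprox\delta^{1/2}$. By dyadic pigeonholing there is $\vartheta$ with
\[
(\delta/L)^{1/2}\lessapprox\vartheta\lessapprox\delta^{1/2}
\]
such that the triples with $\vartheta\le|\omega_z(y)-\omega_{z'}(y)|<2\vartheta$ have measure $\gtrapprox\delta L|\Omega|$.

Take one of these triples. Since $L\vartheta\lessapprox e^{-9H}$, formula \eqref{cosine} gives $\rho(z,z')\le2$. Compare the complete geodesics $zy$ and $z'y$. Corresponding endpoints are within $2\vartheta$ of each other in $|\cdot|_y$. In $|\cdot|_z$, the endpoints beyond $y$ are therefore within $2\vartheta$, and the other two are within $O(L\vartheta)$. The endpoints beyond $y$ are the forward ones if $D>0$ and the backward ones if $D<0$. Replacing the directions $\omega_y(z),\omega_y(z')$ by $\omega(z),\omega(z')$ moves all endpoints by $O(\eta_0)$ in $|\cdot|_z$. Thus $z'\in S(z)$, provided we set
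\[
\eta=C_1(\vartheta+\eta_0),\qquad W=C_1(L\vartheta+\eta_0)
\]
with a large absolute constant $C_1$. Note that $(\delta L)^{1/2}\lessapprox W\lessapprox L\vartheta$.

For fixed $z,z'$, the difference $\rho(y,z)-\rho(y,z')$ is confined to an interval of length $4\delta$. By \eqref{bipolar}, the admissible $y$ have area $O(\delta/\vartheta)$. Hence
\[
\int_F\mu(S(z))\,d\mu(z)\gtrapprox L\vartheta|\Omega|\gtrapprox W|\Omega| .
\]
On the other hand, $\mu(S(z))\ll W$ for every $z$, by \eqref{strip}. So $\mu(S(z))\gtrapprox W$ on an invariant set of measure $\gtrapprox|\Omega|$.
\end{proof}

\subsection{Proof of Proposition \ref{twosided}}

Let $3\le D,D'\le H$, and suppose that the set in the proposition has measure greater than $H^{-3}|\Omega|$. We show that $e^{\min(D,D')}\lessapprox1$ with an absolute exponent. The proposition follows on taking $b$ larger than this exponent.

Apply Lemma \ref{direction} with $(D_1,D_2)=(D,-D')$ and $\epsilon=H^{-3}/2$, and remove $Z$ from our set. The remaining set $F_0$ satisfies the hypotheses of Lemma \ref{fronts} for both $D$ and $-D'$, with the same field $\omega$. Apply that lemma to $F_0$ and $D$, obtaining $\eta_1,W_1,F_1$ and sets $S_1(z)$. Apply it again to $F_1$ and $-D'$, obtaining $\eta_2,W_2$ and a point $z_0$ with
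\[
S_2(z_0)\subset F_1,\qquad\mu(S_2(z_0))\gtrapprox W_2 .
\]

Put $\eta=\max(\eta_1,\eta_2)$, and measure boundary distances from $z_0$. Choose a maximal family $z_1,\dots,z_J\in S_2(z_0)$ whose endpoints $\xi^+(z_i)$ are more than $20\eta$ apart. On $S_2(z_0)$, the endpoint $\xi^-$ stays within $\eta$ of $\xi^-(z_0)$. By maximality and \eqref{strip},
\[
W_2\lessapprox\mu(S_2(z_0))\ll J\eta .
\]

On $S_1(z_i)$, the endpoint $\xi^+$ stays within $e^2\eta<10\eta$ of $\xi^+(z_i)$. So the sets $S_1(z_i)$ are pairwise disjoint. Each has area $\gtrapprox W_1$, because $z_i\in F_1$. They all lie within distance $4$ of $z_0$, and on them $\xi^\pm$ is within $10(W_1+W_2)$ of $\xi^\pm(z_0)$. By \eqref{strip} again,
\[
JW_1\lessapprox W_1+W_2 .
\]
The last two displays give $\min(W_1,W_2)\lessapprox\eta\lessapprox\delta^{1/2}$. Since $W_1\gtrapprox(\delta e^D)^{1/2}$ and $W_2\gtrapprox(\delta e^{D'})^{1/2}$, we conclude that $e^{\min(D,D')}\lessapprox1$. \qed

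\section{The maximal estimate and the proof of Theorem \ref{thm1}}

\subsection{The wave kernel}

Fix a real even $\chi\in C_c^\infty(-1,1)$ such that $\beta(t)=\int\chi(u)e^{itu}du$ is nonnegative on $\R$ and at least $1$ on $[1,2]$. A multiple of the self-convolution of a narrow even bump function will do. For $T\ge1$ put
\[
a(s,t)=\beta(t/T)\cos st,
\]
and let $k_s$ be the kernel with transform $a(s,\cdot)$.

\begin{lemma}\label{kernel}
For $s\ge3$, the kernel $k_s(r)$ vanishes when $r\ge s+1/T$, and
\[
k_s(r)\ll e^{-s/2}\big(T^{-1}+\min(1,|s-r|)\big)^{-3/2}.
\]
\end{lemma}

\begin{proof}
Use \eqref{abel}, where $q(u)=\frac T2\chi(T(u-s))$ for $u\ge0$. The statement about the support is immediate. For $u>r$ in the support of $q$ we have $\cosh u-\cosh r\gg e^s\min(1,u-r)$. If $r\ge s-2/T$, the bound $q'\ll T^2$ gives $k_s(r)\ll e^{-s/2}T^{3/2}$. If $r<s-2/T$, integrate by parts once and use $\|q\|_1\ll1$ and $u-r\asymp s-r$.
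\end{proof}

\subsection{Induction on the length of the time interval}

Write $a=a_0+a_1$, where $a_0$ is the restriction of $a$ to real $t$ and $a_1$ is its restriction to the imaginary spectrum. Let $\cQ=\cB_{a_0}$ and $\Pi=\one_{[0,\infty)}(P)$. Then
\begin{equation}\label{positive}
\cQ(g,g)=\frac12\sum_\pm\Big\|\beta(P/T)^{1/2}\sum_se^{\pm isP}\Pi g_s\Big\|_2^2 .
\end{equation}
In particular $\cQ$ is positive semidefinite, so $\cQ(g,g)^{1/2}$ is a seminorm.

Let $K(H)$ be the least constant such that
\[
\cQ(g,g)\le K(H)\,T|\Omega|
\]
for all $\Omega$, all time functions with values in an interval of length $H$, and all $g$ with $|g|\le\one_\Omega$. Since $\partial_s^ja_0\ll T^j$, Lemma \ref{sobolev} gives
\begin{equation}\label{trivial}
K(H)\ll H\qquad(H\ge1).
\end{equation}

\begin{proposition}\label{recursion}
There are absolute constants $b_1$ and $H_*$ such that
\[
K(H)\ll1+K(b_1\log H)\qquad\text{for }H_*\le H\le\tfrac1{50}\log T .
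\]
\end{proposition}

\begin{proof}
Put $\delta=H/T$, so that $\delta\le e^{-40H}$. Choose $b_1$ so that $H_0=b_1\log H$ is at least $b\log(2H)+3$. Below, $D$ runs over the integers in $[H_0-2,2H]$.

Let $\Omega^+$ be the set of $z\in\Omega$ with $d_D(z)<(2H)^{-3}$ for all such $D$. Let $\Omega^-$ be the set of $z\in\Omega\setminus\Omega^+$ with $d_{-D}(z)<(2H)^{-3}$ for all such $D$. Let $\Omega^0$ be the rest of $\Omega$. Proposition \ref{twosided}, with $2H$ in place of $H$, gives
\[
|\Omega^0|\le(2H)^2(2H)^{-3}|\Omega|\le|\Omega|/H .
\]
By \eqref{trivial}, $\cQ(g\one_{\Omega^0},g\one_{\Omega^0})\ll T|\Omega|$. By the triangle inequality we may therefore assume that $g$ is supported in one of the sets $\Omega^\pm$. Call this set $A$.

Split $g=\sum_ig^{(i)}$ according to the condition $iH_0\le\tau<(i+1)H_0$. Positivity of $\cQ$ gives
\[
\sum_{|i-j|\le1}|\cQ(g^{(i)},g^{(j)})|\le3\sum_i\cQ(g^{(i)},g^{(i)})\le3K(H_0)\,T|\Omega| .
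\]
For the terms with $|i-j|\ge2$ write $\cQ=\cB_a-\cB_{a_1}$. For $|s|\le H$, the multiplier $a_1$ and its derivatives in $s$ are $O(e^{H/2})$. By Lemma \ref{sobolev}, the form $\cB_{a_1}$ contributes $O(H^3e^{H/2}|\Omega|)=O(T|\Omega|)$ in total.

The contribution of $\cB_a$ is at most twice the integral of $|k_s(r)|$ over the pairs $(z,y)\in A\times A$, modulo $\Gamma$, where
\[
s=\tau(y)-\tau(z)\in[H_0,H],\qquad r=\rho(z,y).
\]
We apply Lemma \ref{kernel} in three ranges. In the first two we have $|r-s|\le1$, so $D=\lfloor r\rfloor$ is one of the integers above.

First let $|r-s|\le\delta$. By the definition of $\Omega^\pm$, the pairs with a given $D$ have measure at most $H^{-3}(\delta e^D)^{1/2}|\Omega|$. This range contributes
\[
\ll H\cdot T^{3/2}H^{-3}\delta^{1/2}|\Omega|\le T|\Omega| .
\]

Next let $\delta'<|r-s|\le\min(2\delta',1)$, where $\delta'=2^j\delta<1$ and $j\ge0$. By Lemma \ref{incidence}, these ranges contribute
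\[
\ll\sum_D\sum_{\delta'}\frac{(\delta'e^D)^{1/2}+\delta'e^D}{e^{D/2}\delta'^{3/2}}\,|\Omega|
\ll\Big(\frac H\delta+\frac{e^H}{\delta^{1/2}}\Big)|\Omega|\ll T|\Omega| .
\]

Finally let $r<s-1$. Here $k_s(r)\ll e^{-r/2}$ and $r\le H$, so the contribution is $O(e^{H/2}|\Omega|)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For large $T$ take $H=\frac1{50}\log T$. Applying Proposition \ref{recursion} twice and then \eqref{trivial}, we get $K(H)\ll\log\log H$. For bounded $T$ take $H=1$. In both cases $H\asymp\log2T$ and $K(H)\ll\Lambda(T)$.

Let $\tau$ take values in $I$, and cut $I$ into at most $1+|I|/H$ intervals of length at most $H$. The triangle inequality and Cauchy--Schwarz give
\[
\cQ(g,g)\ll\Lambda(T)\,T\,(1+|I|/H)\,|\Omega|\qquad\text{for }|g|\le\one_\Omega .
\]
In \eqref{linear}, choose $g$ of modulus $1$ on $\Omega$ so that the integrand is nonnegative. By \eqref{positive}, the right side of \eqref{linear} is at most $\|f\|_2(2\cQ(g,g))^{1/2}$. The theorem follows.
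\end{proof}

\subsection{Dyadic summation and the Borel--Cantelli lemma}

We now prove Theorem \ref{thm1}. Let $n=2^m$ with $m\ge4$, and let $\kappa=e^{-2n}$. Define
\[
G_n(z)=\sum_{k\ge0}\ \sup_{|s|\le3n}|e^{isP}f_{k,\kappa}(z)| .
\]
By Lemma \ref{smoothing} and \eqref{blocks},
\begin{equation}\label{EG}
E(2\cosh R;z,w)\ll_{\Gamma,z,w}e^{R/2}\big(n+G_n(z)\big)\qquad\text{for all }R\in[n,2n].
\end{equation}
For any measurable $\Omega\subset\GH$, Theorem \ref{thm2} and \eqref{blocks} give
\[
\int_\Omega G_n\,d\mu\ll_{\Gamma,w}|\Omega|^{1/2}\sum_{k\ge0}\frac{\Lambda(2^k)^{1/2}}{(1+\kappa2^k)^{3/2}}\Big(1+\frac n{k+1}\Big)^{1/2}.
\]
For $k\le3n$ we have $\Lambda(2^k)\ll\log\log n$, and $\sum_{k\le3n}(1+n/(k+1))^{1/2}\ll n$. For $k>3n$ we have $\kappa2^k\ge2^{k-3n}$, so the terms decay geometrically. Therefore
\[
\int_\Omega G_n\,d\mu\ll_{\Gamma,w}n(\log\log n)^{1/2}|\Omega|^{1/2}.
\]

Fix $\epsilon>0$ and apply this to $\Omega_m=\{z:G_n(z)>n(\log n)^{1/2+\epsilon}\}$. We obtain
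\[
|\Omega_m|\ll_{\Gamma,w,\epsilon}\frac{\log m}{m^{1+2\epsilon}},
\]
which is summable in $m$. By the Borel--Cantelli lemma, almost every $z$ lies in only finitely many $\Omega_m$. For such $z$, \eqref{EG} gives
\[
E(2\cosh R;z,w)\ll e^{R/2}R(\log R)^{1/2+\epsilon}
\]
for all large $R$. Intersecting the sets of full measure obtained for $\epsilon=1,\frac12,\frac13,\dots$ completes the proof. \qed

\section{The spectral exponential sum}

In this section we prove Proposition \ref{barrier}. Let $\Gamma$ be cocompact, let $R$ be large, and put $\kappa=e^{-R-2}$ and $e(s;z,w)=E(2\cosh s;z,w)/c(s)$. We have $c(s\pm\kappa)/c(s)=1+O(\kappa)$, and $S_\kappa\ll\kappa^{-1/2}$ by \eqref{h4} and \eqref{weyl}. Lemma \ref{smoothing} therefore gives
\begin{equation}\label{sandwich}
S_\kappa(s-\kappa)-O(1)\le e(s;z,w)\le S_\kappa(s+\kappa)+O(1)\qquad(|s-R|\le2).
\end{equation}

Fix a nonzero, nonnegative $\psi\in C_c^\infty(1,2)$ and write $\rho=\rho(z,w)$. Consider the finite measure
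\[
d\nu=\psi(\rho)(\sinh\rho)^{-1/2}d\mu(z)\,d\mu(w)\qquad\text{on }\Gamma\backslash(\HH\times\HH).
\]
Its image in $(\GH)\times(\GH)$ has bounded density. By \eqref{short}, \eqref{blocks} and \eqref{sandwich}, the functions $e(R\pm\rho;z,w)/R$ are bounded in $L^2(\nu)$. By hypothesis they tend to $0$ almost everywhere. Uniform integrability gives
\begin{equation}\label{small}
\int e(R\pm\rho;z,w)\,d\nu=o(R).
\end{equation}

We now evaluate these integrals spectrally. On $[1,2]$ we have the classical asymptotic formula
\[
v_t(r)=\varphi_t(r)\sqrt{\sinh r}=\sqrt{2/(\pi t)}\,\cos(tr-\pi/4)+O(t^{-3/2}),\qquad t\ge1.
\]
Put $p_+=\sin$ and $p_-=-\cos$. For real $u$ and $t=t_j\ge1$,
\begin{align*}
\int\cos\big(t(u\pm\rho)-\tfrac{3\pi}4\big)\phi_j(z)\overline{\phi_j(w)}\,d\nu
&=2\pi\int\psi(r)\cos\big(t(u\pm r)-\tfrac{3\pi}4\big)v_t(r)\,dr\\
&=c_\psi t^{-1/2}p_\pm(tu)+O(t^{-3/2}),
\end{align*}
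where $c_\psi=\sqrt{2\pi}\int\psi>0$. By Weyl's law it follows that
\[
\int S_\kappa(u\pm\rho)\,d\nu=c_\psi\sum_{t_j\ge1}t_j^{-2}m_\kappa(t_j)p_\pm(t_ju)+O(1).
\]

Let $|u-R|\le\kappa$. The terms with $t_j>e^R$ contribute $O(1)$, by \eqref{h4}. For $1\le t\le e^R$ we have $m_\kappa(t)p_\pm(tu)=p_\pm(tR)+O(\kappa t)$, and these errors also sum to $O(1)$. Integrating \eqref{sandwich} with $s=R\pm\rho$, we conclude that
\[
\int e(R\pm\rho;z,w)\,d\nu=c_\psi\sum_{1\le t_j\le e^R}t_j^{-2}p_\pm(t_jR)+O(1).
\]
By \eqref{small}, the real and imaginary parts of $\sum_{1\le t_j\le e^R}t_j^{-2}e^{it_jR}$ are both $o(R)$. This is the assertion of Proposition \ref{barrier}. \qed

\begin{thebibliography}{99}

\bibitem{ALW} B. An, W. Li and H. Wang, \emph{Endpoint maximal estimates for the half-wave propagator}, arXiv:2610.27004.

\bibitem{BF} O. Balkanova and D. Frolenkov, \emph{Bounds for a spectral exponential sum}, arXiv:1803.04201.

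\bibitem{Be} P. B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. 155 (1977), 249--276.

\bibitem{BHS} M. D. Blair, X. Huang and C. D. Sogge, \emph{Strichartz estimates for the Schr\"odinger equation on negatively curved compact manifolds}, arXiv:2304.05247.

\bibitem{Bo} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. 47 (1986), 69--85.

\bibitem{Ch} F. Chamizo, \emph{Some applications of large sieve in Riemann surfaces}, Acta Arith. 77 (1996), 315--337.

\bibitem{CCLR} D. Chatzakos, G. Cherubini, S. Lester and M. S. Risager, \emph{The hyperbolic circle problem over Heegner points}, preprint, 2025.

\bibitem{CD} D. Chatzakos and P. Dimakis, \emph{Square root cancellation in the hyperbolic lattice counting problem over cocompact groups}, arXiv:2609.33829.

\bibitem{CDK} D. Chatzakos, P. Dimakis and C. Katsivelos, \emph{Pointwise improvement of the error term in the higher rank hyperbolic lattice counting problem}, arXiv:2610.16668.

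\bibitem{Co} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. 99 (1977), 1--22.

\bibitem{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Graduate Studies in Mathematics 53, Amer. Math. Soc., 2002.

\bibitem{KW} L. Kolasa and T. Wolff, \emph{On some variants of the Kakeya problem}, Pacific J. Math. 190 (1999), 111--154.

\bibitem{Ma} J. M. Marstrand, \emph{Packing circles in the plane}, Proc. London Math. Soc. (3) 55 (1987), 37--58.

\bibitem{Or} A. Ortiz, \emph{A sharp weighted Fourier extension estimate for the cone in $\R^3$ based on circle tangencies}, arXiv:2307.11731.

\bibitem{PR} R. Phillips and Z. Rudnick, \emph{The circle problem in the hyperbolic plane}, J. Funct. Anal. 121 (1994), 78--116.

\bibitem{V} M. Voskou, \emph{Square-root cancellation in three hyperbolic counting problems via maximal estimates}, arXiv:2611.26738.

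\end{thebibliography}

\end{document}
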